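\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\osym}{\mathrm{O}\Lambda}
\newcommand{\opol}{\mathrm{OPol}}
\newcommand{\onh}{\mathrm{ONH}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\rk}{\mathrm{rk}_t}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oL}{\otimes^{\mathbf{L}}}
\newcommand{\pd}{\partial}
\newcommand{\z}{\mathbf{z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

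\title{Degree bounds and odd categorification at a fourth root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof, over any field and over $\Z$, of the Ellis--Qi categorification of the small and divided power forms of the positive half of quantum $\sltwo$ at $q=\sqrt{-1}$. A bound on the degree in each variable takes the place of odd Schur polynomials and thick calculus.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Motivation}

The determinant of a link is a specialization of both the Jones and the Alexander polynomial, and for quantum $\sltwo$ it occurs at $q=\sqrt{-1}$. With a view to lifting this coincidence to link homology, Ellis and Qi \cite{EQ} put differentials on the odd nilHecke algebras $\onh_n$ of \cite{EKL,KKT} and on the algebras $\osym_n$ of odd symmetric polynomials \cite{EK,EKL}. They proved that the resulting derived categories categorify the small and divided power forms $u^+\subset U^+$ of the positive half of quantum $\sltwo$ at this value of $q$. Their theorems are counterparts of the $p$-dg categorifications in \cite{KQ,ElQ1}. Egilmez and Lauda \cite{EgL} later extended the differential to the full odd 2-category.

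The difficult point is the product in $U^+$. It comes from a dg bimodule $Z_{a,b}$ that is free over $\osym_{a+b}$. Freeness does not determine the class of a dg module: if $d(x)=x^2$ and $d(\z)=x\z$, then $\Bbbk[x]\z$ is free of rank one and acyclic. What is needed is a basis whose $\Bbbk$-span is closed under $d$.

In \cite{EQ} this basis consists of odd Schur polynomials. Their differentials are obtained from those of the longest divided difference operator and of a primitive idempotent of $\onh_n$. The proof then uses the odd Pieri rule \cite{El}, the orthogonality relations of odd thick calculus \cite{EKL}, and the compatibility of a trace with $d$. The even argument of \cite{ElQ1} also goes through the Schur basis. The proof given here uses none of these ingredients.

\subsection{Outline}

Section~\ref{sec-prelim} fixes conventions and proves two known facts about skew polynomials. Products of elementary polynomials form a basis of $\osym_n$, and the monomials $x^c$ with $c_i\leq i-1$ form a basis of all skew polynomials over $\osym_n$. We write $U_n$ for the span of these ``staircase'' monomials.

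In Section~\ref{sec-thin} we compute a twisted differential on monomials. This is the only formula for $d$ on a basis that we need. The section ends with the first theorem of Ellis and Qi (Theorem~\ref{thm-small}),
\[
\bigoplus_{n\geq0}K_0(\onh_n)\cong u^+.
\]

Section~\ref{sec-thick} contains the main argument. Instead of choosing a basis of $Z_{a,b}$, we describe its span:
\[
V_{a,b}=\{f\in\osym_b : f\text{ has degree at most $a$ in each variable}\}.
\]
This space is closed under the twisted differential because it is an intersection of two subcomplexes. It generates a free $\osym_{a+b}$-module because it lies in $U_{a+b}$. It generates all of $Z_{a,b}$ because the graded ranks agree. Thus $Z_{a,b}\cong V_{a,b}\otimes\osym_{a+b}$ as right dg modules, and the second theorem (Theorem~\ref{thm-big}),
\[
\bigoplus_{n\geq0}K_0(\osym_n)\cong U^+,
\]
follows by taking Euler characteristics. Corollary~\ref{cor-embed} lifts the inclusion $u^+\subset U^+$.

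The appendix proves a known description of $K_0$ of a connected dg algebra in a form that covers $\Z$ as well as fields. Apart from generalities on derived categories, the proofs of the two theorems are self-contained. We do not revisit the diagrammatic formulas or the cohomology computations of \cite{EQ}.

\subsection{Attribution}

The algebras, bimodules, functors and theorems are those of \cite{EQ}, as is the acyclicity argument for $\onh_n$. The two basis statements of Section~\ref{sec-prelim} are due to \cite{EKL}; see also \cite{BK}. Our proofs of them adapt Gauss's leading term algorithm and Artin's tower argument \cite{Ar}.

The stability of the staircase under a twisted differential appears in \cite{KQ,EQ}, and Khovanov, Martinez and Zhou \cite{KMZ} have recently built minimal categorifications on this space. For commuting variables, it is classical that the symmetric polynomials of bounded degree in each variable are spanned by the Schur polynomials in a rectangle. In that setting Elias and Qi \cite[\S2.3]{ElQ1} observed that products of boundedly many elementary polynomials span a subcomplex of a twisted rank-one module, and used it to compute cohomology. The boxes $B(m)$ below are odd versions of the $\sltwo$-cores of rank-one modules in \cite{ElQ2}. Our contribution is to obtain the dg structure of $Z_{a,b}$ from one intersection and the inclusion $V_{a,b}\subseteq U_{a+b}$.

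\section{Preliminaries}\label{sec-prelim}

\paragraph{Conventions.}
The ground ring $\Bbbk$ is a field or $\Z$, and tensor products obey the Koszul sign rule. We write $\{k\}\in\{0,1\}$ for the residue of $k$ modulo $2$, and $\rk$ for the graded rank of a free $\Bbbk$-module. Let $\Par(b,a)$ be the set of partitions with at most $b$ parts, each at most $a$. With $(n)_t=(1-t)(1-t^2)\cdots(1-t^n)$, its generating function is the Gaussian polynomial
\[
\binom{a+b}{a}_t=\sum_{\lambda\in\Par(b,a)}t^{|\lambda|}=\frac{(a+b)_t}{(a)_t\,(b)_t}.
\]

\subsection{Quantum groups at $q=\sqrt{-1}$}

From now on $q=\sqrt{-1}$. The balanced quantum binomial coefficient is $\qbin{a+b}{a}=q^{ab}\binom{a+b}{a}_{q^{-2}}$. Let $U^+$ be the free $\Z[q]$-module on $E^{(0)}=1,E^{(1)},E^{(2)},\ldots$, with product and coproduct
\begin{equation}\label{eqn-U}
E^{(a)}E^{(b)}=\qbin{a+b}{a}E^{(a+b)},\qquad r(E^{(n)})=\sum_{a+b=n}q^{-ab}E^{(a)}\otimes E^{(b)}.
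\end{equation}
Let $u^+$ be the span of $1$ and $E=E^{(1)}$. Then $E^2=0$ and $r(E)=E\otimes1+1\otimes E$.

These are twisted bialgebras in the sense of \cite[Chapter 1]{Lu}, called $\sqrt{-1}$-twisted in \cite{EQ}. In the tensor square, moving $E^{(a)}$ past $E^{(b)}$ gives the factor $q^{-2ab}=(-1)^{ab}$, where the $2$ comes from the Cartan matrix. To identify a Grothendieck group with either twisted bialgebra, it suffices to match the product and coproduct on a basis.

\subsection{Half-graded dg modules}

Our dg algebras are $\Z$-graded with $d$ of degree $1$; this degree is half the $q$-degree of \cite{EQ}. A \emph{half-graded} dg module is graded by $\frac12\Z$, and signs are computed from the integer part of the degree. The shift $\langle1\rangle$ raises degrees by $\frac12$.

Every such module is uniquely of the form $M_0\oplus M_1\langle1\rangle$ with $M_0,M_1$ ordinary dg modules. Hence the derived category $\D(A)$ of half-graded left dg $A$-modules is a product of two copies of the ordinary one, and $\langle-2\rangle$ is isomorphic to the translation $[1]$. The Grothendieck group $K_0(A)$ of compact objects is therefore a $\Z[q]$-module, with $q[M]=[M\langle1\rangle]$.

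\begin{rem}
One can also keep parity as an independent grading. This gives four copies of the ordinary derived category, and $K_0$ acquires a parameter $\pi$ with $\pi^2=1$ and $1+\pi q^2=0$. As explained in \cite{EgL}, the Gaussian integers of \cite{EQ} arise at $\pi=1$. Our convention builds in this specialization.
\end{rem}

The compact objects form the thick subcategory generated by the shifts of $A$ \cite[\S5.3]{Ke}. So a derived tensor functor preserves compactness as soon as it sends $A$ to a compact object. We write $\boxtimes$ for the derived external tensor product.

Call $A$ \emph{connected} if it is $\Bbbk$-free in each degree, $A^{<0}=0$ and $A^0=\Bbbk$.

\begin{lem}\label{lem-K0}
\begin{enumerate}
\item If $A$ is connected, then $K_0(A)$ is the free $\Z[q]$-module on $[A]$.
\item If $d(h)=1$ for some $h\in A$, then $\D(A)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Over a field, the first statement follows from Schn\"urer's theorem \cite{Sch}, as in \cite{EQ}. Appendix~\ref{apx} proves it for both kinds of ground ring. For the second, any cocycle $v$ in a dg module equals $d(hv)$.
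\end{proof}

The module $A\langle i\rangle\boxtimes A'\langle j\rangle$ is free on one closed generator, so it is isomorphic to $(A\otimes A')\langle i+j\rangle$. It follows that $\boxtimes$ induces an isomorphism
\begin{equation}\label{eqn-Kunneth}
K_0(A)\otimes_{\Z[q]}K_0(A')\cong K_0(A\otimes A')
\end{equation}
when $A$ and $A'$ are connected. If $1$ is a coboundary in either algebra, both sides vanish.

\subsection{Odd symmetric polynomials}

Give $\Bbbk[x]$ the grading $|x|=1$ and the differential $d(x)=x^2$. Its $n$-th tensor power is the dg algebra $\opol_n$ of \emph{skew polynomials}, in which $x_ix_j=-x_jx_i$ for $i\neq j$. It has the basis $x^c=x_1^{c_1}\cdots x_n^{c_n}$. The algebra $\osym_n$ of \emph{odd symmetric polynomials} is the subalgebra generated by
\[
e_k=\sum_{i_1<\cdots<i_k}x_{i_1}\cdots x_{i_k}\qquad(1\leq k\leq n).
\]
We put $e_0=1$, and $e_k=0$ for $k>n$. The dg automorphism $w_0:x_i\mapsto x_{n+1-i}$ sends $e_k$ to $\pm e_k$, so it preserves $\osym_n$. If $n=a+b$, then $e_k=\sum_j e_j\otimes e_{k-j}$ in $\opol_a\otimes\opol_b$, and so
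\begin{equation}\label{eqn-incl}
\osym_n\subseteq\osym_{a,b}:=\osym_a\otimes\osym_b.
\end{equation}

Order monomials lexicographically, with $x_1>\cdots>x_n$. Since $x^cx^{c'}=\pm x^{c+c'}$, leading terms multiply up to sign. For a partition $\lambda$ with at most $n$ parts, the product
\[
\varepsilon_\lambda=e_1^{\lambda_1-\lambda_2}e_2^{\lambda_2-\lambda_3}\cdots e_n^{\lambda_n}
\]
therefore has leading term $\pm x^\lambda$. In particular, the $\varepsilon_\lambda$ are linearly independent.

\begin{lem}\label{lem-basis}
\begin{enumerate}
\item The $\varepsilon_\lambda$ form a basis of $\osym_n$, so $\rk\osym_n=1/(n)_t$.
\item The $\varepsilon_\lambda$ with $\lambda\in\Par(n,a)$ form a basis of the space of elements of $\osym_n$ of degree at most $a$ in each variable.
\item The subalgebra $\osym_n$ is closed under $d$.
\end{enumerate}
\end{lem}
\begin{proof}
In two variables we have
\[
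d(e_1)=e_1^2,\qquad d(e_2)=x_1^2x_2-x_1x_2^2=e_1e_2=-e_2e_1.
\]
Hence $\osym_2$ is closed under $d$ and spanned by the $\varepsilon_\lambda$. Consequently the leading exponent of any nonzero element of $\osym_2$ is weakly decreasing.

For general $n$, consider the following subcomplex of $\opol_n$, taken to be all of $\opol_n$ if $n\leq1$:
\[
L=\bigcap_{i=1}^{n-1}\opol_{i-1}\otimes\osym_2\otimes\opol_{n-i-1}.
\]
It contains $\osym_n$ by \eqref{eqn-incl}. Let $f\in L$ be nonzero and homogeneous, with leading exponent $c$. Collecting the terms of $f$ whose exponents agree with $c$ outside positions $i,i+1$ gives an element of $\osym_2$ with leading exponent $(c_i,c_{i+1})$. Thus $c_i\geq c_{i+1}$ for all $i$, and we can lower the leading term of $f$ by subtracting a multiple of $\varepsilon_c$. By induction the $\varepsilon_\lambda$ span $L$. So $L=\osym_n$, which proves Statements 1 and 3.

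For Statement 2, note that $\varepsilon_\lambda$ is a product of $\lambda_1$ elementary polynomials, so it has degree at most $\lambda_1$ in each variable. Conversely, if a linear combination involves some $\varepsilon_\lambda$ with $\lambda_1>a$, then its leading monomial has degree greater than $a$ in $x_1$.
\end{proof}

For $m\in\Z_{\geq0}^n$, define the \emph{box} $B(m)$ to be the span of the $x^c$ with $c_i\leq m_i$ for all $i$. The staircase is $U_n=B(0,1,\ldots,n-1)$.

\begin{lem}\label{lem-staircase}
Multiplication $U_n\otimes\osym_n\to\opol_n$ is bijective.
\end{lem}
\begin{proof}
Since $\rk U_n=(n)_t/(1-t)^n$, both sides have graded rank $(1-t)^{-n}$. It is therefore enough to prove surjectivity. We use induction on $n$, the case $n=0$ being trivial.

Let $N=\sum_{j<n}x_n^j\osym_n$, and let $e'_k$ be the elementary polynomials in $x_1,\ldots,x_{n-1}$. Iterating the identity $e'_k=e_k+(-1)^kx_ne'_{k-1}$ gives
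\[
e'_k=\sum_{j=0}^k\pm\, x_n^je_{k-j}\qquad(0\leq k\leq n).
\]
As $e'_n=0$, this shows that $x_n^n\in N$, and hence that $x_nN\subseteq N$. It also shows that each $e'_k$ lies in $N$. Therefore $e'_kx_n^jf=\pm x_n^je'_kf\in N$ for $f\in\osym_n$, that is, $e'_kN\subseteq N$. Since $1\in N$, we conclude that $N$ contains $\osym_{n-1}\otimes\Bbbk[x_n]$. By the inductive hypothesis,
\[
\opol_n=U_{n-1}\,\osym_{n-1}\,\Bbbk[x_n]\subseteq U_{n-1}N=U_n\osym_n.\qedhere
\]
\end{proof}

\section{The thin case}\label{sec-thin}

\subsection{Twisted differentials on skew polynomials}

For $m\in\Z_{\geq0}^n$, let $\omega_m=\sum_i\{m_i\}x_i$, and let $\sigma_m$ be the algebra involution $x_i\mapsto(-1)^{m_i}x_i$ of $\opol_n$. Let $Z(m)=\opol_n\z$ be the free left module on a generator of degree $0$, with differential and right $\opol_n$-action determined by
\[
d(\z)=\omega_m\z,\qquad \z\cdot f=\sigma_m(w_0(f))\z.
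\]

\begin{lem}\label{lem-box}
These formulas make $Z(m)$ a dg bimodule over $\opol_n$, and $B(m)\z$ is a subcomplex.
\end{lem}
\begin{proof}
We have $d^2=0$ because $d(\omega_m)=\omega_m^2$. It suffices to check the right Leibniz rule on the products $\z\cdot w_0(x_i)$. There it reduces to $\omega_mx_i+x_i\omega_m=(1-(-1)^{m_i})x_i^2$, which is clear.

Let $c^{(i)}$ be $c$ with its $i$-th entry raised by one. From $d(x_i^k)=\{k\}x_i^{k+1}$ and $\{k\}+(-1)^k\{l\}=\{k+l\}$ we obtain
\begin{equation}\label{eqn-d-monomial}
d(x^c\z)=\sum_{i=1}^n(-1)^{c_1+\cdots+c_{i-1}}\{c_i+m_i\}\,x^{c^{(i)}}\z.
\end{equation}
The $i$-th coefficient vanishes when $c_i=m_i$, so $d$ preserves $B(m)\z$.
\end{proof}

\subsection{The odd nilHecke algebra}

Let $s_i$ be the transposition of $i$ and $i+1$. The algebra $\onh_n$ is generated by $x_1,\ldots,x_n$ in degree $1$ and $\pd_1,\ldots,\pd_{n-1}$ in degree $-1$, subject to the relations of $\opol_n$ and
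\begin{gather}
\pd_i^2=0,\qquad\pd_i\pd_{i+1}\pd_i=\pd_{i+1}\pd_i\pd_{i+1},\qquad\pd_i\pd_j+\pd_j\pd_i=0\quad(|i-j|>1),\label{eqn-nil}\\
\pd_ix_j+x_{s_i(j)}\pd_i=\delta_{j,i}+\delta_{j,i+1}.\label{eqn-slide}
\end{gather}

\begin{lem}\label{lem-onh}
The rules $d(x_i)=x_i^2$ and $d(\pd_i)=1$ make $\onh_n$ a dg algebra.
\end{lem}
\begin{proof}
They define a square-zero derivation of the free algebra, and we must show that it preserves the ideal of relations. This is already known for the relations of $\opol_n$. Write each remaining relation as its left side minus its right side. Then $d$ sends the three relations \eqref{eqn-nil} to $0$, $\pd_{i+1}^2-\pd_i^2$ and $0$. It sends the relation $\rho$ of \eqref{eqn-slide} to $x_{s_i(j)}\rho-\rho x_j$.
\end{proof}

\subsection{Categorification of $u^+$}

Placing generators side by side gives dg algebra maps $\onh_a\otimes\onh_b\to\onh_{a+b}$. Let $\Ind$ and $\Res$ be the sums over all $a,b$ of the derived induction and restriction functors. Put $\D(\onh)=\bigoplus_n\D(\onh_n)$ and $K_0(\onh)=\bigoplus_nK_0(\onh_n)$.

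\begin{thm}[{\cite[Theorem 3.18]{EQ}}]\label{thm-small}
The functors $\Ind$ and $\Res$ preserve compact objects. With the product and coproduct they induce, $K_0(\onh)$ is isomorphic to $u^+$ as a twisted bialgebra, via $[\onh_0]\mapsto1$ and $[\onh_1]\mapsto E$.
\end{thm}
\begin{proof}
The algebras $\onh_0=\Bbbk$ and $\onh_1=\Bbbk[x]$ are connected, and $d(\pd_1)=1$ for $n\geq2$. By Lemma~\ref{lem-K0}, the classes $[\onh_0]$ and $[\onh_1]$ form a basis of $K_0(\onh)$, and \eqref{eqn-Kunneth} applies to every $\onh_a\otimes\onh_b$.

If $a+b\leq1$, the corresponding components of $\Ind$ and $\Res$ are identity functors. If $a+b\geq2$, they vanish because $\D(\onh_{a+b})=0$. So compactness is preserved, $1$ is the unit, $r(1)=1\otimes1$, $E^2=0$ and $r(E)=E\otimes1+1\otimes E$.
\end{proof}

\section{The thick case}\label{sec-thick}

\subsection{The bimodules $Z_{a,b}$}

Fix $n=a+b$, write $y_j=x_{a+j}$, and take
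\[
m=(\underbrace{0,\ldots,0}_{a},\underbrace{a,\ldots,a}_{b}).
\]
Then $\omega_m=\{a\}e_1(y)$ lies in $\osym_{a,b}$. The involution $\sigma_m$ preserves $\osym_{a,b}$, since it multiplies a homogeneous element $f\otimes g$ by $(-1)^{a|g|}$. In view of \eqref{eqn-incl} and Lemma~\ref{lem-basis}, the following definition makes sense.

\begin{defn}
Let $Z_{a,b}=\osym_{a,b}\,\z\subseteq Z(m)$, a dg $(\osym_{a,b},\osym_n)$-bimodule. Its dual $Z_{a,b}^\vee=\HOM_{\osym_n}(Z_{a,b},\osym_n)$, formed with right-linear maps, is a dg $(\osym_n,\osym_{a,b})$-bimodule.
\end{defn}

\begin{rem}
This is the bimodule of \cite[Definition 4.6]{EQ}. Let $\theta_k$ denote the involution $x_i\mapsto(-1)^{i-1}x_i$ of $\opol_k$. In that paper $\osym_{a,b}$ acts on the generator through $\theta_a\otimes\theta_b$, and $\osym_n$ acts through $\theta_n\circ w_0$. Since $\theta_n=(\theta_a\otimes\theta_b)\circ\sigma_m$, applying $\theta_a\otimes\theta_b$ converts that description into ours.
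\end{rem}

\begin{prop}\label{prop-main}
Let $V_{a,b}=\osym_{a,b}\cap B(m)$. Then $V_{a,b}\z$ is a subcomplex of $Z_{a,b}$, free over $\Bbbk$ of graded rank $\binom{n}{a}_t$. The action map
\[
V_{a,b}\z\otimes\osym_n\longrightarrow Z_{a,b}
\]
is an isomorphism of right dg $\osym_n$-modules.
\end{prop}
\begin{proof}
The space $V_{a,b}\z=Z_{a,b}\cap B(m)\z$ is an intersection of subcomplexes of $Z(m)$, by Lemma~\ref{lem-box}. The elements of $V_{a,b}$ are the odd symmetric polynomials in $y_1,\ldots,y_b$ of degree at most $a$ in each variable. By Lemma~\ref{lem-basis}, they have the basis $\{\varepsilon_\lambda(y):\lambda\in\Par(b,a)\}$, which gives the graded rank.

Now consider the multiplication map
\[
\mu:V_{a,b}\otimes\osym_n\longrightarrow\osym_{a,b}.
\]
Since $m_i\leq i-1$ for every $i$, we have $V_{a,b}\subseteq U_n$. So $\mu$ is injective by Lemma~\ref{lem-staircase}. Its source and target have the same graded rank:
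\[
\binom{n}{a}_t\frac{1}{(n)_t}=\frac{1}{(a)_t\,(b)_t}.
\]
Hence $\mu$ is bijective over every field. In the bases provided by Lemma~\ref{lem-basis}, $\mu$ is given in each degree by a square integer matrix independent of $\Bbbk$. This matrix is invertible modulo every prime, so $\mu$ is bijective over $\Z$ as well.

The action map is a chain map by the Leibniz rule, and it is given by
\[
v\z\otimes f\longmapsto\sigma_m\bigl(\mu(\sigma_m(v)\otimes w_0(f))\bigr)\z.
\]
Here $\sigma_m$ preserves $V_{a,b}$ and $\osym_{a,b}$, and $w_0$ preserves $\osym_n$. So the action map is bijective too.
\end{proof}

\begin{example}
For $(a,b)=(1,2)$, the complex $V_{1,2}\z$ has basis $\z$, $e_1(y)\z$, $e_2(y)\z$. The differential sends the first vector to the second and kills the other two. For $(a,b)=(1,1)$, we get the contractible complex $\Bbbk\z\to\Bbbk y_1\z$.
\end{example}

\begin{cor}\label{cor-class}
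The left dg $\osym_n$-module $Z_{a,b}^\vee$ is compact, and $[Z_{a,b}^\vee]=q^{-ab}\qbin{n}{a}[\osym_n]$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop-main},
\[
Z_{a,b}^\vee\cong\HOM_\Bbbk(V_{a,b}\z,\osym_n)\cong\osym_n\otimes(V_{a,b}\z)^*
\]
as left dg modules. Filter the complex $(V_{a,b}\z)^*$ by degree. This gives a finite filtration of $Z_{a,b}^\vee$ whose associated graded dg module is $\bigoplus_{\lambda\in\Par(b,a)}\osym_n\langle-2|\lambda|\rangle$. So $Z_{a,b}^\vee$ is compact, with class $\binom{n}{a}_{q^{-2}}[\osym_n]$.
\end{proof}

\subsection{Categorification of $U^+$}

Put $\D(\osym)=\bigoplus_n\D(\osym_n)$ and $K_0(\osym)=\bigoplus_nK_0(\osym_n)$. Let $Z_{a,b}^\natural$ be $\osym_{a,b}$ with its own differential, viewed as an $(\osym_{a,b},\osym_{a+b})$-bimodule through \eqref{eqn-incl}. Twisting its right action by $w_0$ would change nothing below. The multiplication functor $\mathcal{I}$ and comultiplication functor $\mathcal{R}$ of \cite{EQ} have components
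\[
\mathcal{I}_{a,b}(M,N)=Z_{a,b}^\vee\oL_{\osym_{a,b}}(M\boxtimes N),\qquad
\mathcal{R}_{a,b}(M)=Z_{a,b}^\natural\oL_{\osym_{a+b}}M.
\]

\begin{thm}[{\cite[Theorem 4.17]{EQ}}]\label{thm-big}
The functors $\mathcal{I}$ and $\mathcal{R}$ preserve compact objects. With the product and coproduct they induce, the map
\[
U^+\longrightarrow K_0(\osym),\qquad E^{(n)}\longmapsto\bigl[\osym_n\bigl\langle-\tbinom{n}{2}\bigr\rangle\bigr],
\]
is an isomorphism of twisted bialgebras over $\Z[\sqrt{-1}]$.
\end{thm}
\begin{proof}
Each $\osym_n$ is connected. So the classes $F_n=q^{-\binom n2}[\osym_n]$ form a basis of $K_0(\osym)$ by Lemma~\ref{lem-K0}, and \eqref{eqn-Kunneth} applies to $\osym_{a,b}$. On free modules,
\[
\mathcal{I}_{a,b}(\osym_a,\osym_b)\cong Z_{a,b}^\vee,\qquad
\mathcal{R}_{a,b}(\osym_{a+b})\cong\osym_a\boxtimes\osym_b.
\]
Both are compact, the first by Corollary~\ref{cor-class}, so both functors preserve compactness. Using that corollary and $\binom{a+b}{2}=\binom a2+\binom b2+ab$, we find
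\begin{align*}
F_aF_b&=q^{-\binom a2-\binom b2-ab}\qbin{a+b}{a}[\osym_{a+b}]=\qbin{a+b}{a}F_{a+b},\\
[\mathcal{R}](F_n)&=q^{-\binom n2}\sum_{a+b=n}[\osym_a]\otimes[\osym_b]=\sum_{a+b=n}q^{-ab}F_a\otimes F_b.
\end{align*}
These are the structure constants \eqref{eqn-U}.
\end{proof}

\subsection{The embedding}

To define the functor that compares the two categorifications, we quote the polynomial representation from \cite[\S2]{EKL}. The algebra $\onh_n$ acts on $\opol_n$, with $x_i$ acting by left multiplication and $\pd_i(1)=0$, and this action commutes with right multiplication by $\theta_n(\osym_n)$. Thus $Z_n=Z(0,1,\ldots,n-1)$ is an $(\onh_n,\osym_n)$-bimodule.

\begin{lem}
The bimodule $Z_n$ is a dg $(\onh_n,\osym_n)$-bimodule.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-box}, we need only show that the operator $T=d\pd_i+\pd_id-1$ on $Z_n$ vanishes. Take the graded commutator of \eqref{eqn-slide} with $d$, and subtract the identity obtained by differentiating \eqref{eqn-slide} in $\onh_n$. The result is $Tx_j=x_{s_i(j)}T$ for all $j$. Since $T(\z)=(\{i-1\}+\{i\}-1)\z=0$, it follows that $T=0$.
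\end{proof}

Let $\mathcal{J}:\D(\onh)\to\D(\osym)$ have components $\mathcal{J}_n=\HOM_{\osym_n}(Z_n,\osym_n)\oL_{\onh_n}(-)$.

\begin{cor}[{\cite[Corollary 4.19]{EQ}}]\label{cor-embed}
The functor $\mathcal{J}$ is fully faithful and induces the inclusion $u^+\subset U^+$ on Grothendieck groups. It intertwines $\Ind$ with $\mathcal{I}$ and $\Res$ with $\mathcal{R}$.
\end{cor}
\begin{proof}
For $n\leq1$ we have $\onh_n=\osym_n$, and $\mathcal{J}_n$ is the identity. For $n\geq2$ the source of $\mathcal{J}_n$ is zero. This proves the first sentence.

For the second, the components of all four functors with $a+b\leq1$ are identities. Every other component of the composites being compared has zero source, except for multiplication with $a=b=1$. There $\Ind$ vanishes because $\D(\onh_2)=0$. The functor $\mathcal{I}_{1,1}$ vanishes too, because $Z_{1,1}^\vee\cong\osym_2\otimes(V_{1,1}\z)^*$ is acyclic.
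\end{proof}

\appendix
\section{The Grothendieck group of a connected dg algebra}\label{apx}

Statement 1 of Lemma~\ref{lem-K0} is known over fields by \cite{Sch}, and over $\Z$ it is a special case of \cite[Theorem 1.1]{BL}. For completeness we give a direct proof by attaching cells in the lowest degree. It is enough to show that the Grothendieck group of compact \emph{ordinary} dg $A$-modules is free over $\Z$ on $[A]$.

Compute $\overline M=\Bbbk\oL_AM$ by the bar complex
\[
\overline M=\bigoplus_{s\geq0}(A^{>0}[1])^{\otimes s}\otimes M.
\]
If $M$ is compact, then $\mH(M)$ is bounded below and $\mH(\overline M)$ is finitely generated over $\Bbbk$. Indeed, both properties hold for $A$ and pass to shifts, cones and summands. The Euler characteristic of $\overline M$ therefore defines a homomorphism to $\Z$ that sends $[A]$ to $1$. It remains to prove that $[M]\in\Z[A]$.

Suppose that $M$ is not acyclic, and let $N=\mH^j(M)$ be its lowest nonzero cohomology group. The bar complex is filtered by $s$, with $M$ as the subcomplex $s=0$. Since $A^{>0}[1]$ is a complex of free $\Bbbk$-modules in degrees $\geq0$, no graded piece has cohomology below degree $j$. Hence $\mH^{j-1}(\overline M/M)=0$, and $N$ injects into $\mH^j(\overline M)$. In particular, $N$ is finitely generated.

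Choose a resolution $F$ of $N$ by finitely generated free $\Bbbk$-modules in degrees $j-1$ and $j$, and a chain map $F\to M$ that induces the identity on $N$. Let $M'$ be the cone of the resulting map $A\otimes F\to M$. Then $M'$ is compact. As $\overline{A\otimes F}\simeq F$ and $N$ injects into $\mH(\overline M)$, we have
\[
[M]-[M']\in\Z[A],\qquad\mH(\overline{M'})\cong\mH(\overline M)/N.
\]
If $M'$ is not acyclic, repeat the construction. Each step replaces $\mH(\overline M)$ by a proper quotient, and this module is noetherian. So we reach an acyclic module after finitely many steps, and $[M]\in\Z[A]$.\hfill$\square$

\end{document}
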